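\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Qab}{\Q^{\rm ab}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Topological classification of quasihomogeneous singularities]
{On the topological classification of quasihomogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weights of a quasihomogeneous singularity determine its topological type,
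but the converse fails in high dimension. We determine exactly which changes
of weights can preserve the topological type. Two quasihomogeneous
singularities become topologically equivalent after adding a common summand
if and only if three explicit invariants of their weights agree, and a fixed
Brieskorn--Pham summand which depends only on the degree always suffices.
For a fixed degree divisible by $15$ and many variables, this classifies
almost all weight systems topologically. If the degree is large, almost none
of them is determined by its topological type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\noindent
Hertling and Kurbel \cite{HK} classify quasihomogeneous singularities by their
weight systems. The classification by topological type is coarser, and one
wants to know by how much. In two and three variables there is no difference
\cite{YS2}\cite{Sae1}, and for a long time it was open whether there is ever a
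difference, see \cite{Yo}. The counterexample in \cite{OA} to Zariski's
multiplicity conjecture has now shown that there is one in very high
dimension. This leaves the question what the topological type does know about
the weights.

Section \ref{s2} states an answer. It attaches three invariants to a weight
system: the characteristic polynomial of the monodromy, the real number
$\prod_i\cot(\pi w_i/2)$, and an element of order at most two which is built
from cyclotomic numbers. The first two are classical, the third appears to be
new. The main result, theorem \ref{t2.1}, says that they are complete up to
Thom--Sebastiani sums, and that one explicit summand works for all
singularities of a given degree and any number of variables.

Section \ref{s3} collects the facts on Milnor lattices which are needed. It
also shows that any quasihomogeneous Milnor lattice is a direct summand of the
Milnor lattice of a sum of chain type singularities. This allows us to treat
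all types in \cite{HK}, not only the invertible ones.

Section \ref{s4} proves that the eigenlattices of the monodromy are free
modules and studies their discriminants. This is the source of the third
invariant. Section \ref{s5} gives a criterion for two Seifert forms to be
isomorphic over $\Z$, and section \ref{s6} derives the main result from it.

Section \ref{s7} draws two consequences which do not involve any added
summand. For a fixed degree divisible by $15$, the three invariants classify a
set of weight systems of density one, and for large degree the failure found
in \cite{OA} is the rule. In contrast, a Brieskorn--Pham singularity is never
topologically equivalent to a quasihomogeneous singularity with other weights.
The section ends with what remains open.

\section{Three invariants of weight systems}\label{s2}

\noindent
A \emph{singularity} will always be a quasihomogeneous polynomial
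$f\in\C[x_1,\dots,x_n]$ with an isolated singularity at $0$ and normalized
weights
$$w_i=\frac{s_i}{t_i}\in(0,\tfrac12],\qquad \gcd(s_i,t_i)=1.$$
The bound $\frac12$ is no restriction \cite{Sai}. Weight systems are
unordered. We say that $f$ \emph{has degree $d$} if all $t_i$ divide $d$. The
sum of $f$ and $g$ in disjoint sets of variables is $f\oplus g$. For two
singularities in $n\geq2$ variables, $f\sim g$ means that the germs
$(\C^n,f^{-1}(0),0)$ and $(\C^n,g^{-1}(0),0)$ are homeomorphic.

The first two invariants are
\begin{equation}\label{2.1}
\mu_t(f):=\prod_{i:\ t_i=t}\Bigl(1-\frac1{w_i}\Bigr)\in\Q^*\quad(t\geq1),
\qquad C(f):=\prod_{i=1}^n\cot\frac{\pi w_i}2 .
\end{equation}

The third needs some notation. Put $\ee(x):=e^{2\pi ix}$. Let $\Gamma$ be the
group of all roots of unity, $\Gamma_e$ its subgroup of order $e$, and
$\Qab=\Q(\Gamma)$. The group ring $\Z[\Gamma]$ has the basis $[\zeta]$,
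$\zeta\in\Gamma$, and contains $\Lambda_e:=\sum_{\zeta\in\Gamma_e}[\zeta]$.
Define
$$\V:=(\Qab)^*/\text{squares},\qquad
\RR:=\F_2[\Gamma]/(\Lambda_p\mid p\text{ an odd prime}).$$
We write $\V$ additively, as an $\F_2$-vector space, and $\langle x\rangle$ is
the class of $x$. Rational numbers and roots of unity have class $0$. For a
reduced fraction $w=s/t$ put
\begin{equation}\label{2.2}
\theta_w:=\sum_{j=1}^{t-1}\langle1-\ee(j/t)\rangle\,[\ee(jw)]
\ \in\ \V[\Gamma]:=\V\otimes\F_2[\Gamma].
\end{equation}
Put $\theta_f:=\sum_i\theta_{w_i}$. The third invariant $\vartheta(f)$ is the
image of $\theta_f$ in $\V\otimes\RR$.

All three make sense for any tuple of rational numbers in $(0,\frac12]$. Under
$\oplus$, the $\mu_t$ and $C$ are multiplicative and $\vartheta$ is additive.

\begin{theorem}\label{t2.1}
Let $d$ be a multiple of $15$, let $N:=\lceil2\log_2(2d)\rceil$, and let
$$b_d:=y^3+z^5+\sum_{e\mid d,\ e\geq3}\ \sum_{k=1}^N x_{e,k}^{\,e}.$$
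For two singularities $f$ and $g$ of degree $d$ in the same number of
variables, the following conditions are equivalent.
\begin{itemize}
\item[(T1)] $f\oplus u\sim g\oplus u$ for some singularity $u$.
\item[(T2)] $f\oplus b_d\sim g\oplus b_d$.
\item[(T3)] $\mu_t(f)=\mu_t(g)$ for all $t$, $\ C(f)=C(g)$, and
$\vartheta(f)=\vartheta(g)$.
\end{itemize}
\end{theorem}

Any two singularities have a common degree which is divisible by $15$, so the
theorem applies to every pair in the same number of variables.

\begin{corollary}\label{t2.2}
Let $A$ and $B$ be tuples of rational numbers in $(0,\frac12]$ of the same
length. There is a tuple $W$ such that $(A,W)$ and $(B,W)$ are the weight
systems of topologically equivalent singularities if and only if $A$ and $B$
have the same invariants $\mu_t$, $C$ and $\vartheta$.
\end{corollary}

Both statements are proved in section \ref{s6}.

\begin{remarks}\label{t2.3}
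(i) The numbers $\mu_t$ encode the characteristic polynomial of the monodromy,
see \cite{MO} and \cite{Yo}. Products of cotangents occur in the work of
Blanl\oe il and Saeki \cite{BS} on real Seifert forms. The coefficients of
$\theta_w$ are the Reidemeister torsions of a circle with a rotation. I know
of no earlier use of them for this problem.

(ii) The closest earlier work is \cite{OA}. It constructs two sums of chain
type singularities with the same spectrum modulo $2$, and it shows that their
fourth Thom--Sebastiani powers become equivalent after adding common pure
powers. Three ideas used below occur there: completing a weight to a chain by
repeated division, adding pure powers in order to kill Fourier coefficients of
the spectrum, and passing from local to global isometries by unramified
hermitian forms and strong approximation. In \cite{OA} the determinant
obstruction to the last step is removed by taking a tensor square. Here it is
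computed. That gives a necessary and sufficient condition, without powers and
for arbitrary singularities.

(iii) Condition (T3) can be decided in finitely many steps, by lemma
\ref{t4.1} (b). As $2\vartheta=0$, equality of the $\mu_t$ and of $C$ alone
implies $f\oplus f\oplus b_d\sim g\oplus g\oplus b_d$.
\end{remarks}

\section{Milnor lattices and chain type singularities}\label{s3}

\noindent
A singularity is \emph{of chain type} if it is
\begin{equation}\label{3.1}
x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{n-1}x_n^{a_n},\qquad a_i\geq2.
\end{equation}
A \emph{chain sum} is an iterated sum $\oplus$ of such singularities. We use
the following known facts.

\medskip\noindent
{\bf (F1)} The Milnor lattice $H=H_f$ is the reduced homology of
$F=f^{-1}(1)$ in degree $n-1$. It has rank $\mu$ and carries the unimodular
Seifert form $L$ and the monodromy $h$, with
\begin{equation}\label{3.2}
L(y,x)=(-1)^nL(hx,y).
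\end{equation}
Up to inversion, $h$ is induced by $x_i\mapsto\ee(w_i)x_i$. The pair $(H,L)$
depends only on the weights, because the singularities with given weights form
a connected family. For $f\oplus g$ the lattice, form and monodromy are
$H_f\otimes H_g$, $\pm L_f\otimes L_g$ and $h_f\otimes h_g$, with a sign which
depends only on the numbers of variables \cite{Sak}.

\medskip\noindent
{\bf (F2)} If $f\sim g$, then the Seifert forms are isomorphic up to sign and
transposition \cite{Sae2}. If $n\geq4$ and the Seifert forms are isomorphic,
then $f\sim g$ \cite{Du}\cite{Ka}.

\medskip\noindent
{\bf (F3)} The exponents $\alpha_1,\dots,\alpha_\mu$ are defined by
$\sum_jT^{\alpha_j}=\prod_i(T^{w_i}-T)/(1-T^{w_i})$. The space $H\otimes\C$
has a basis $v_j$ which is orthogonal for $L(x,\bar y)$ and satisfies
$$hv_j=\ee(-\alpha_j)v_j,\qquad L(v_j,\bar v_j)=c_n\,\ee(\alpha_j/2),$$
where $c_n\in\C^*$ depends only on $n$ (\cite{St}, \cite[Theorem 6.5]{Ne}). On
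each eigenspace the form is therefore a multiple of a hermitian form, and its
signature is given by the exponents modulo $2$.

\medskip\noindent
{\bf (F4)} Let $P_j$ be the product of the cyclotomic polynomials which divide
the characteristic polynomial of $h$ at least $j$ times. For a chain sum,
$(H,h)\cong\bigoplus_j\Z[T]/(P_j)$, where $h$ acts as $T$
\cite[Theorem 1.3]{HM}.

\medskip\noindent
{\bf (F5)} For \eqref{3.1} put $r_0:=1$, $r_i:=a_1\cdots a_i$ and
$$Q(T):=\prod_{i=0}^n(1-T^{r_i})^{(-1)^{n-i}},\qquad
\frac1{Q(T)}=\sum_{k\geq0}q_kT^k,\qquad q_k:=0\text{ for }k<0.$$
Then $Q$ is a polynomial of degree $\mu$ with simple roots. Up to sign and
transposition, $L$ has the matrix $(q_{j-i})_{0\leq i,j<\mu}$. This was
conjectured by Orlik and Randell \cite{OR} and proved by Varolgunes
\cite[Theorem 1.2]{Va}.

\medskip
Put $S_f(\ell):=\sum_j\ee(\ell\alpha_j/2)$ for $\ell\in\Z$. It is
multiplicative under $\oplus$. Evaluating the product in (F3) gives
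\begin{equation}\label{3.3}
S_f(2k)=\tr h^k=(-1)^n\prod_{t\mid k}\mu_t(f),\qquad S_f(1)=i^nC(f).
\end{equation}
Let $m_f\in\Z[\Gamma]$ be the sum of the eigenvalues of $h$, with
multiplicities. By \eqref{3.3}, for fixed $n$, $m_f$ and the numbers
$\mu_t(f)$ determine each other.

\begin{lemma}\label{t3.1}
The image of $m_f$ in $\RR$ is a unit.
\end{lemma}

{\bf Proof:}
As $m_f$ is Galois invariant, $m_f=\sum_e\chi_e\Lambda_e$ with $\chi_e\in\Z$,
and $\chi_1=\tr h=\pm1$. If an odd prime divides $e$, then $\Lambda_e=0$ in
$\RR$. If $e$ is even, then $\Lambda_e^2=e\Lambda_e=0$ in $\RR$. So $m_f-1$ is
nilpotent in $\RR$.
\hfill$\Box$

\begin{lemma}\label{t3.2}
(Compare \cite{OA}.) For any $w=s/t\in(0,\frac12]$ there is a chain type
singularity $c(w)$ of degree $t$ whose last weight is $w$. Let $c^-(w)$ be the
possibly empty chain which is left after deleting the last variable. For any
singularity $f$, the chain sum $c:=\bigoplus_ic^-(w_i)$ has the property that
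$f\oplus c$ has the weights of a chain sum.
\end{lemma}

{\bf Proof:}
Use induction on $s$. For $s=1$ take $x_1^t$. For $s>1$ write $t=as+s'$ with
$a\geq2$ and $0<s'<s$. If $x_k$ is the last variable of $c(s'/t)$, add the
monomial $x_kx_{k+1}^a$. Finally, $f\oplus c$ has the weights of
$\bigoplus_ic(w_i)$.
\hfill$\Box$

\bigskip
The next lemma is the $p$-adic form of Orlik's conjecture \cite{Or}, which
predicts (F4) for all singularities.

\begin{lemma}\label{t3.3}
For any singularity and any prime $p$,
$$(H\otimes\Z_p,h)\cong\bigoplus_j\Z_p[T]/(P_j).$$
In particular, $(H\otimes\Z_p,h)\cong(H\otimes\Z_p,h^k)$ if $k$ is prime to
the order of $h$.
\end{lemma}

{\bf Proof:}
Take $c$ from lemma \ref{t3.2}. The Seifert form identifies $H_c\otimes H_c$
equivariantly with $\End(H_c)$. The equivariant maps $\Z\to\End(H_c)$,
$1\mapsto h_c$, and $\tr:\End(H_c)\to\Z$ have the composition $\pm1$. So the
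trivial module $\Z$ is a direct summand of $H_c\otimes H_c$, and $H_f$ is a
direct summand of $H_{f\oplus c\oplus c}$. To the latter, (F4) applies.

The ring $\Z_p[T]/(T^d-1)$ is a product of local rings. Call a lattice over it
\emph{nested} if its part over each local factor is a sum of cyclic modules
whose annihilators are totally ordered by inclusion. A nested lattice is
determined by its characteristic polynomial, and any module of the shape in
the lemma is nested. Cyclic modules over a local ring are indecomposable. So
by the Krull--Schmidt theorem a direct summand of a nested lattice is nested.
This gives the first claim. The second follows with the automorphisms
$T\mapsto T^k$.
\hfill$\Box$

\section{Discriminants of the eigenlattices}\label{s4}

\noindent
A fractional ideal in a cyclotomic field is called \emph{invariant} if the
Galois group over $\Q$ fixes it. The automorphism which raises roots of unity
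to the $k$-th power is $\sigma_k$.

\begin{lemma}\label{t4.1}
Let $K=\Q(\zeta)$ with $\zeta$ of order $m$.

(a) An invariant ideal is principal, and each generator $x$ satisfies
$\langle x\bar x\rangle=0$.

(b) If $c\in K^*$ and $\langle c\rangle=0$, then $c=q\eta z^2$ with
$q\in\Q^*$, $\eta\in\Gamma\cap K$ and $z\in K^*$.

(c) If $c$ is a positive real unit of $\Z[\zeta]$ and $\langle c\rangle=0$,
then $c=x\bar x$ for a unit $x$ of $\Z[\zeta]$.
\end{lemma}

{\bf Proof:}
We may assume $m\not\equiv2\bmod4$.

(a) The product of the primes above $p$ is $(p)$ if $p\nmid m$, and it is
$(1-\ee(1/p^k))$ if $p^k$ divides $m$ exactly. These ideals generate all
invariant ideals. The unit $\bar x/x$ has absolute value $1$ in all
embeddings, so it is a root of unity. Thus $x\bar x=x^2\cdot(\bar x/x)$ is a
square in $\Qab$.

(b) The group $\Gal(\Qab/K)$ is the product of the groups $\Z_p^*$ for
$p\nmid m$ and $1+m\Z_p$ for $p\mid m$. The quadratic characters of the former
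come from square roots of rational numbers. Among the latter only $1+m\Z_2$
has a nontrivial quadratic character, and it comes from the square root of a
root of unity in $K$. Now apply Kummer theory.

(c) Taking absolute values in (b) gives $c=|q|z\bar z$. As $(z)^2=(q)^{-1}$,
the ideal $(z)$ is invariant, and $q$ has even valuation at all $p\nmid m$. For
$p\mid m$ the field $K$ contains $\sqrt{\pm p}$ if $p$ is odd and $1+i$ if
$p=2$. Hence $|q|=y\bar y$ with $(y)$ invariant. Then $x:=yz$ satisfies
$c=x\bar x$ and $(x)^2=(c)=(1)$.
\hfill$\Box$

\bigskip
For $\zeta\in\Gamma$ let $H^\zeta$ be the kernel of $h-\zeta$ on
$H\otimes\Z[\zeta]$.

\begin{lemma}\label{t4.2}
For any singularity, $H^\zeta$ is a free $\Z[\zeta]$-module.
\end{lemma}

{\bf Proof:}
We may assume $1\neq\zeta\in\Gamma_d$ and, by (F1), that $f$ has rational
coefficients. Put $O:=\Z[\zeta]$. The group $\Gamma_d$ acts on $F$ through the
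weights. Let $\pi:F\to Y$ be the quotient map. For a character
$\chi:\Gamma_d\to O^*$ let $\LL_\chi\subset\pi_*O$ be the subsheaf on which
$\Gamma_d$ acts by $\chi$. It is the extension by zero of a local system of
rank one with finite monodromy, defined on the Zariski open set of orbits
whose stabilizers lie in $\ker\chi$.

The space $F$ is equivariantly homotopy equivalent to a finite
$\Gamma_d$-complex, and the $\chi$-eigenpart of its cochain complex computes
$H^*(Y,\LL_\chi)$. Each orbit of cells contributes $O$ or $0$. So the
alternating sum of the modules $H^i(Y,\LL_\chi)$ vanishes in the class group
$K_0(O)/\Z$.

The natural maps
$$\iota^i_\chi:H^i(Y,\LL_\chi)\to H^i(F,O)^\chi$$
become isomorphisms after inverting $d$, so their kernels and cokernels are
finite. For suitable $\chi$ the target is $0$ if $i\neq n-1$, and it is
isomorphic to $H^\zeta$ if $i=n-1$, because $L$ identifies $H$ with its dual.
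By lemma \ref{t4.1} (a) it suffices to show that the order ideals of these
kernels and cokernels are invariant.

Let $k$ be prime to $d$. Applying $\sigma_k$ to the coefficients gives a
$\sigma_k$-semilinear isomorphism between $\iota^i_\chi$ and
$\iota^i_{\chi^k}$. On the other hand, after tensoring with $\Z_p$ these are
maps between \'etale cohomology groups, by Artin's comparison theorem
\cite[XVI, 4.1]{SGA}. The group $\Gal(\bar\Q/\Q)$ acts on the scheme
$F_{\bar\Q}$, and it normalizes $\Gamma_d$ through the cyclotomic character,
which is surjective. A suitable element therefore gives an
$O\otimes\Z_p$-linear isomorphism between $\iota^i_\chi\otimes\Z_p$ and
$\iota^i_{\chi^k}\otimes\Z_p$. As $p$ is arbitrary, $\sigma_k$ fixes the order
ideals.
\hfill$\Box$

\bigskip
Let $D_f(\zeta):=\det\bigl(L(e_i,\bar e_j)\bigr)$ for a basis $(e_i)$ of
$H^\zeta$. A change of basis multiplies it by $x\bar x$ with a unit $x$. By
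lemma \ref{t4.1} (a), the \emph{discriminant}
$$\delta_f:=\sum_\zeta\langle D_f(\zeta)\rangle\,[\zeta]\ \in\ \V[\Gamma]$$
is well defined.

\begin{theorem}\label{t4.3}
(a) If $f\sim g$, then $\delta_f=\delta_g$.

(b) $\delta_{f\oplus g}=m_g\,\delta_f+m_f\,\delta_g$.

(c) If $f$ has the weights of a chain sum, then $\delta_f=m_f\,\theta_f$.

(d) For any singularity, the image of $\delta_f$ in $\V\otimes\RR$ is
$m_f\,\vartheta(f)$.
\end{theorem}

{\bf Proof:}
(a) The sign of $L$ does not matter. For the transposed form the monodromy is
$h^{-1}$, the $\bar e_i$ are a basis of its $\zeta$-eigenlattice, and their
Gram matrix is the transpose of the old one. Now use (F2).

\medskip
(b) Extend all scalars to the integers of one large cyclotomic field. Then
$$\bigoplus_\eta H_f^\eta\otimes H_g^{\zeta/\eta}\ \subset\
H_{f\oplus g}^\zeta$$
is an inclusion of free modules of the same rank, and the sum is orthogonal.
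The class of the Gram determinant of the left side is the coefficient of
$[\zeta]$ in $m_g\delta_f+m_f\delta_g$. So it suffices to show that the
determinant of the inclusion generates an invariant ideal $I(\zeta;h_f,h_g)$.
If $k'$ is inverse to $k$ modulo the conductor of the field, then
$$\sigma_kI(\zeta;h_f,h_g)=I(\zeta^k;h_f,h_g)=I(\zeta;h_f^{k'},h_g^{k'}).$$
The part above $p$ of the last ideal depends only on the $p$-adic modules. By
lemma \ref{t3.3} this ideal is $I(\zeta;h_f,h_g)$.

\medskip
(c) By (b) we may assume that $f$ is the chain \eqref{3.1}. Below, $\lambda$
denotes roots of unity in $\Gamma_{r_n}$. The residue theorem gives
$q_k=-\sum_{Q(\lambda)=0}\lambda^{-k-1}/Q'(\lambda)$ for $k>-\mu$. By (F5) we
can take $H=\Z[T]/(Q)$ and
$$L(x,y)=\sum_{Q(\lambda)=0}\gamma(\lambda)\,x(\lambda)\,y(\lambda^{-1}),
\qquad \gamma(\lambda):=\frac{-1}{\lambda Q'(\lambda)}.$$
From $Q(T^{-1})=(-1)^{n+1}T^{-\mu}Q(T)$ one gets
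$\gamma(\lambda^{-1})=(-1)^n\lambda^\mu\gamma(\lambda)$. So $h=T^\mu$ by
\eqref{3.2}, and
$$D_f(\zeta)=\Delta\bar\Delta\prod_{Q(\lambda)=0,\ \lambda^\mu=\zeta}
\gamma(\lambda),\qquad \Delta:=\det\bigl(e_i(\lambda)\bigr)_{i,\lambda}.$$
For $k$ prime to $r_n$, the automorphism $\sigma_k$ takes the ideal $(\Delta)$
to the corresponding ideal for $\zeta^k$. The ring automorphism $T\mapsto T^k$
of $H$ shows that these two ideals are equal. Hence
$\langle\Delta\bar\Delta\rangle=0$.

Consider in $\Z[\Gamma_{r_n}]$ and $\V[\Gamma_{r_n}]$ the elements
$$\tilde m:=\sum_{j=0}^n(-1)^{n-j}\Lambda_{r_j},\quad
\tilde\theta_i:=\sum_{1\neq\lambda\in\Gamma_{r_i}}
\langle1-\lambda\rangle[\lambda],\quad
\tilde\delta:=\sum_{Q(\lambda)=0}\langle\gamma(\lambda)\rangle[\lambda].$$
The ring homomorphism $[\lambda]\mapsto[\lambda^\mu]$ sends $\tilde m$ to $m_f$
and $\tilde\delta$ to $\delta_f$. It sends $\tilde\theta_i$ to $\theta_{w_i}$.
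Indeed, $\mu=r_n-r_{n-1}+\dots\pm1$ and
$w_i=(r_{i-1}-r_{i-2}+\dots\pm1)/r_i$, so $\mu/r_i\equiv\pm w_i\bmod\Z$. Now
use $\langle1-\lambda\rangle=\langle1-\lambda^{-1}\rangle$ and
\begin{equation}\label{4.1}
\prod_{\eta\in\Gamma_r}(1-\lambda\eta)=1-\lambda^r,\qquad
\prod_{1\neq\eta\in\Gamma_r}(1-\eta)=r.
\end{equation}

It remains to show $\tilde\delta=\tilde m\sum_{i=1}^n\tilde\theta_i$. Fix
$\lambda$, let $k$ be minimal with $\lambda^{r_k}=1$, and put
$\beta:=\sum_{j<k}\langle1-\lambda^{r_j}\rangle$. By \eqref{4.1}, the
coefficient of $[\lambda]$ in $\Lambda_{r_j}\tilde\theta_i$ is
$\langle1-\lambda^{r_j}\rangle$ if $j<k\leq i$, and $0$ otherwise. So its
coefficient in $\tilde m\sum_i\tilde\theta_i$ is $(n-k+1)\beta$. On the other
side, $\lambda$ is a root of $Q$ if and only if $n-k$ is even. In that case the
factors of $Q$ with index $j\geq k$ contribute to $Q'(\lambda)$ only a
rational number times a root of unity, so
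$\langle\gamma(\lambda)\rangle=\beta$. The coefficients agree.

\medskip
(d) Take $c$ from lemma \ref{t3.2}. Applying (c) to $c$ and to $f\oplus c$ and
using (b) gives $m_c(\delta_f-m_f\theta_f)=0$. By lemma \ref{t3.1}, $m_c$ is a
unit in $\RR$.
\hfill$\Box$

\section{Isomorphisms of Seifert forms}\label{s5}

\noindent
Call a singularity \emph{indefinite} if the hermitian form on each eigenspace
of $h$ is indefinite. Call it \emph{separated} if two eigenvalues have
different multiplicities whenever the quotient of their orders is a prime
power $>1$.

\begin{theorem}\label{t5.1}
Let $f$ and $g$ be singularities in $n$ variables whose exponents agree modulo
$2$, with multiplicities. Suppose that they are indefinite and separated and
that $\delta_f=\delta_g$. Then $f\oplus(y^3+z^5)$ and $g\oplus(y^3+z^5)$ have
isomorphic Seifert forms over $\Z$.
\end{theorem}

{\bf Proof:}
Put $\xi:=\ee(1/15)$, $O:=\Z[\xi]$ and $K:=\Q(\xi)$. Extend the Seifert forms
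sesquilinearly to $M:=H_f\otimes O$ and $M':=H_g\otimes O$. The Milnor lattice
of $y^3+z^5$ is $O$, with monodromy $\xi$. Its Seifert form is invariant under
$\xi$, so it is ${\rm Tr}_{K/\Q}(c\,x\bar y)$ for some $c\in K$. By (F1) it
suffices to find an $O$-linear isometry $M\to M'$.

An index $p$ means the tensor product with $\Z_p$. The element $\xi-\bar\xi$ is
a unit of $O$. So for any commutative ring $R$ with involution which is finite
over $\Z_p$, the ring $R\otimes O$ is a semilocal quadratic Galois extension of
its fixed ring. By Hilbert's theorem 90, each $\nu\in R\otimes O$ with
$\nu\bar\nu=1$ is $\bar c/c$ for a unit $c$. Such a $\nu$ is said to have norm
one.

Step 1 gives local isometries. Step 2 finds enough local automorphisms. Step 3
compares determinants, and step 4 applies strong approximation.

\medskip
{\bf Step 1.}
Call a unimodular sesquilinear form on an $O_p$-lattice with an automorphism
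$h$ \emph{admissible} if $\overline{L(y,x)}=(-1)^nL(hx,y)$. We claim that any
two admissible forms $L$ and $L'$ on $(M_p,h)$ are isometric.

Let $B$ be the ring of $O_p$-linear endomorphisms which commute with $h$. The
adjoint with respect to $L$ is an involution $*$ of $B$, and
$L'(x,y)=L(bx,y)$ for a unit $b=b^*$. We need a unit $a$ with $a^*ba=1$.

Let $J$ be the radical of $B$. The central element $\xi-\xi^*$ is a unit. So
$*$ either exchanges a simple factor of the finite ring $B/J$ with another
one, or it is nontrivial on its center. A nondegenerate hermitian form over a
finite field is determined by its rank. Therefore $a$ exists modulo $J$. The
central element $\kappa:=\xi/(\xi-\bar\xi)$ satisfies $\kappa+\kappa^*=1$. If
$b=1+j$ with $j\in J^k$, then $(1-\kappa j)^*b(1-\kappa j)\in1+J^{k+1}$. The
iteration converges, and the claim follows.

By lemma \ref{t3.3}, $M_p$ and $M'_p$ are isometric for all $p$.

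\medskip
{\bf Step 2.}
Let $m$ run through the orders of the eigenvalues. Put
$\zeta_m:=\ee(1/m)$, $O_m:=\Z[\zeta_m]\otimes O$ and $E_m:=O_m\otimes\Q$. Let
$\Phi_m$ be the cyclotomic polynomial. Then $M\otimes\Q$ is the orthogonal sum
of the $E_m$-modules $V_m:=\ker\Phi_m(h)$, where $\zeta_m$ acts as $h$. An
isometry commutes with $h$, so it has a determinant on each $V_m$.

We claim that each family of elements $\nu_m\in O_{m,p}$ of norm one is the
family of determinants of an isometry of $M_p$.

By lemma \ref{t3.3}, $M_p\cong\bigoplus_jR_j$ with $R_j:=O_p[T]/(P_j)$. The
ring $R_j$ has the involution which conjugates $O_p$ and inverts $T$. Its
$O_p$-dual is free of rank one over $R_j$, with a generator $\varphi$. We have
$\overline{\varphi(\bar x)}=\varphi(\nu x)$ for some $\nu$ of norm one. Choose
a unit $c$ with $\bar c/c=(-1)^nT\nu^{-1}$. Then $\varphi(cx\bar y)$ is an
admissible form on $R_j$. By step 1 we may assume that $M_p$ is the orthogonal
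sum of these forms.

Any elements $u_j\in R_j$ of norm one now define an isometry. If $\Phi_m$ has
multiplicity $j$, its determinant on $V_m$ is the image of $u_1\cdots u_j$.
Since $f$ is separated, the cyclotomic factors of $P_j/P_{j+1}$ have pairwise
resultants $\pm1$. So $R_j$ maps onto the product of the rings $O_{m,p}$ for
which $\Phi_m$ has multiplicity $j$. This map is surjective on units, and by
Hilbert's theorem 90 also on elements of norm one. Choosing $u_1,u_2,\dots$ one
after the other proves the claim.

\medskip
{\bf Step 3.}
Fix $m$ and write $\zeta=\zeta_m$. Let $H_m\subset H_f$ be the kernel of
$\Phi_m(h)$. It is a projective $\Z[\zeta]$-module. If $x_\zeta$ is the
component of $x$ in the $\zeta$-eigenspace, then
$$x\mapsto\frac{\Phi_m(h)}{h-\zeta}\,x=\Phi_m'(\zeta)\,x_\zeta$$
is an isomorphism $H_m\to H_f^\zeta$, as one sees for a free module of rank
one. So $H_m$ is free, by lemma \ref{t4.2}. The form
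$s_m(x,y):=L(x_\zeta,\overline{y_\zeta})$ on $H_m$ is sesquilinear with values
in $\Q(\zeta)$, and its trace is $L$. Define $H'_m$ and $s'_m$ in the same way
for $g$.

The quotient of the Gram determinants of $s'_m$ and $s_m$ is
$c:=D_g(\zeta)/D_f(\zeta)$. It is a unit by step 1. It is real and positive
because the signatures agree, by (F3). And $\langle c\rangle=0$ by hypothesis.
By lemma \ref{t4.1} (c) there are bases of $H_m$ and $H'_m$ with the same Gram
determinant. They are $O_m$-bases of $M\cap V_m$ and $M'\cap V'_m$.

\medskip
{\bf Step 4.}
Extend $s_m$ to $V_m$. After multiplication by a constant in $E_m^*$, the same
for $f$ and $g$, it is a hermitian form over $E_m$, which is a product of CM
fields. The spaces $V_m$ and $V'_m$ are isometric at all finite places by step
1, and at all infinite places by (F3). By Landherr's theorem
\cite[Chapter 10]{Sch} they are isometric.

The determinant of an isometry $V_m\to V'_m$ in the bases of step 3 has norm
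one. Any element of $E_m$ of norm one is the determinant of an isometry of
$V_m$. So we can identify $M\otimes\Q$ with $M'\otimes\Q$ in such a way that
$M\cap V_m$ and $M'\cap V_m$ have the same top exterior power for each $m$.

By step 1, $M'_p=\phi_pM_p$ for isometries $\phi_p$, and we take $\phi_p=1$ for
almost all $p$. The determinant of $\phi_p$ on $V_m$ lies in $O_{m,p}$ and has
norm one. By step 2 we may assume that it is $1$.

So $(\phi_p)_p$ is a finite adelic point of the product $G$ of the special
unitary groups of the $V_m$. This group is simply connected. Since $f$ is
indefinite, each of its $\Q$-simple factors has a noncompact group of real
points. By strong approximation \cite[Theorem 7.12]{PR}, $G(\Q)$ is dense in
the group of finite adelic points. The stabilizer of $(M_p)_p$ is open. Hence
some $\phi\in G(\Q)$ satisfies $\phi M_p=M'_p$ for all $p$, that is,
$\phi M=M'$.
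\hfill$\Box$

\section{Proof of the classification}\label{s6}

\noindent
Write $b_d=b\oplus(y^3+z^5)$, and recall that $2^N\geq4d^2$.

\begin{lemma}\label{t6.1}
For any singularity $f$ of degree $d$, the singularity $f_1:=f\oplus b$ is
indefinite and separated.
\end{lemma}

{\bf Proof:}
For $x^d$ and $0<\ell<2d$, the sum
$S_{x^d}(\ell)=\sum_{j=1}^{d-1}\ee(\ell j/2d)$ is $-1$ if $\ell$ is even and
$i\cot(\pi\ell/2d)$ if $\ell$ is odd. As $d\geq15$,
$$|S_{x^d}(\ell)|<\frac{2d}\pi<\frac{d-1}{\sqrt2}.$$
The polynomial $b$ contains $N$ copies of $x^d$. Therefore
$$|S_{f_1}(\ell)|<2^{-N/2}S_{f_1}(0)\leq\frac1{2d}S_{f_1}(0)
\qquad\text{for }0<\ell<2d.$$
By Fourier inversion each class in $\frac1d\Z/2\Z$ contains an exponent of
$f_1$. By (F3), $f_1$ is indefinite.

Write $m_{f_1}=\sum_{e\mid d}\chi_e\Lambda_e$ and $\tau_k:=\tr h^k\neq0$. Then
$\tau_k=\sum_{e\mid k}e\chi_e$, so $e\chi_e$ is the sum of $\tau_e$ and of
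terms $\pm\tau_k$ for distinct proper divisors $k$ of $e$. All factors
$1-1/w_i$ in \eqref{3.3} have absolute value at least $1$, and $b$ contains $N$
copies of $x^e$. Thus
\begin{equation}\label{6.1}
|\tau_k|\leq2^{-N}|\tau_e|\qquad
\text{if }k\mid e\mid d,\ k\neq e,\ e\geq3.
\end{equation}

Let $m\mid m'\mid d$, where $m'/m>1$ is a power of a prime $p$. The
multiplicities of eigenvalues of orders $m$ and $m'$ differ by
$\sum_{e\in I}\chi_e$, where $I$ is the set of divisors $e$ of $d$ with
$m\mid e$ and $m'\nmid e$. The set $I$ has an element $e^*$ which is a multiple
of all the others, namely the product of the $p$-part of $m'/p$ and the
prime-to-$p$ part of $d$. As $15\mid d$, we have $e^*\geq3$. By \eqref{6.1},
$$\Bigl|\sum_{e\in I}\chi_e-\frac{\tau_{e^*}}{e^*}\Bigr|
\leq2^{-N}|\tau_{e^*}|\sum_{e\mid d}\sum_{k\mid e}\frac1e
\leq2^{-N}d\,|\tau_{e^*}|<\frac{|\tau_{e^*}|}{e^*}.$$
So the difference is not zero.
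\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t2.1}:}
(T2)$\Rightarrow$(T1) is clear.

(T1)$\Rightarrow$(T3): All three invariants allow cancellation of $u$, so we
may assume $f\sim g$. By (F2) the monodromies have the same eigenvalues, so the
$\mu_t$ agree. By (F3) and Sylvester's law of inertia, the Seifert form
determines $|S_f(1)|=C(f)$, and this number is not affected by a change of sign
or a transposition. Theorem \ref{t4.3} (a) and (d) give
$m_f\vartheta(f)=m_f\vartheta(g)$. Lemma \ref{t3.1} gives
$\vartheta(f)=\vartheta(g)$.

(T3)$\Rightarrow$(T2): Put $f_1:=f\oplus b$ and $g_1:=g\oplus b$. First we show
$S_{f_1}(\ell)=S_{g_1}(\ell)$ for all $\ell$.

For even $\ell$ this follows from \eqref{3.3}. If $\ell$ is prime to $2d$, it
follows by applying $\sigma_\ell$ to the equality $S_{f_1}(1)=S_{g_1}(1)$ in
$\Q(\ee(1/2d))$. Otherwise $\ell$ is odd and some odd prime $p$ divides $\ell$
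and $d$. Then both sides contain the factor
$S_{x^p}(\ell)=\sum_{j=1}^{p-1}(-1)^j=0$. By Fourier inversion the exponents
of $f_1$ and $g_1$ agree modulo $2$.

Next, $m_f=m_g$, so theorem \ref{t4.3} (b) gives
$$\delta_{f_1}-\delta_{g_1}=m_b\,(\delta_f-\delta_g).$$
By theorem \ref{t4.3} (d), the element $\delta_f-\delta_g\in\V[\Gamma_d]$
vanishes in $\V\otimes\RR$. Let $p$ run through the odd prime divisors of $d$.
The map $\F_2[\Gamma_d]/(\Lambda_p)_p\to\RR$ is injective, as one sees by
writing both rings as tensor products over the primes. Therefore
$\delta_f-\delta_g\in\sum_p\Lambda_p\V[\Gamma_d]$. But $m_b$ is a multiple of
$m_{x^p}=\Lambda_p-1$, and
$$(\Lambda_p-1)\Lambda_p=(p-1)\Lambda_p\equiv0\bmod2.$$
Hence $\delta_{f_1}=\delta_{g_1}$.

By lemma \ref{t6.1}, theorem \ref{t5.1} applies to $f_1$ and $g_1$. So
$f\oplus b_d$ and $g\oplus b_d$ have isomorphic Seifert forms. They have more
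than four variables, and (F2) gives (T2).
\hfill$\Box$

\bigskip
{\bf Proof of corollary \ref{t2.2}:}
The condition is necessary by (T1)$\Rightarrow$(T3). Conversely, let $W_0$
consist of the weights of all the chains $c^-(w)$, where $w$ runs through the
entries of $A$ and of $B$. Then $(A,W_0)$ and $(B,W_0)$ are weight systems of
chain sums which satisfy (T3). Add the weights of $b_d$ for a suitable $d$.
\hfill$\Box$

\section{The case of many variables and the Brieskorn--Pham case}\label{s7}

\noindent
Fix $d$. A property holds for \emph{almost all} weight systems of degree $d$ if
the following is true. Among the weight systems of singularities of degree $d$
in at most $n$ variables, the proportion with this property tends to $1$ as
$n\to\infty$.

\begin{theorem}\label{t7.1}
Let $d$ be a multiple of $15$.

(a) Almost all weight systems of degree $d$ are weight systems of singularities
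of the form $f\oplus b_d$. Two singularities with such weight systems are
topologically equivalent if and only if they have the same number of variables
and the same invariants $\mu_t$, $C$ and $\vartheta$.

(b) Let $d$ be sufficiently large and $k$ arbitrary. Then almost all weight
systems of degree $d$ share their topological type with at least $k$ other
weight systems.
\end{theorem}

{\bf Proof:}
(a) There are $r:=\lfloor d/2\rfloor$ possible weights. Record a weight system
by the vector in $\Z^r$ of its multiplicities. Together with $0$ these vectors
form a semigroup $\Sigma$. By lemma \ref{t3.2} it generates $\Z^r$.

The growth theorem for semigroups of lattice points \cite[section 1]{KK} shows
that the number of elements of $\Sigma$ with coordinate sum at most $n$ is
asymptotic to a positive constant times $n^r$. So for any fixed $v\in\Sigma$,
almost all elements of $\Sigma$ lie in $v+\Sigma$. Take for $v$ the vector
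$v_d$ of $b_d$. The second statement is theorem \ref{t2.1}.

(b) The number of variables and the invariants $\mu_t$, $C$ and $\vartheta$
define a homomorphism on $\Z^r$. We bound the rank of its image. The invariant
$\vartheta$ contributes only torsion. The number $\mu_t$ involves only primes
below $t$. By Chebyshev's estimate and $\sum_{t\mid d}t=O(d\log\log d)$, all
the $\mu_t$ together contribute $o(d)$.

Each $\cot(\pi w/2)$ is the absolute value of an element of $\Q(\ee(1/2d))$
which lies in the group generated by the units and by one element
$1-\ee(1/p^j)$ for each prime $p\mid2d$. So $C$ contributes at most
$\frac12\varphi(2d)+o(d)$, with Euler's function $\varphi$. As $15\mid d$, we
have $\frac12\varphi(2d)\leq\frac4{15}d$. The kernel therefore has rank at
least $(\frac7{30}-o(1))d$.

For large $d$ choose $v=v^+-v^-\neq0$ in the kernel, with $v^\pm\in\Sigma$.
Almost all $W\in\Sigma$ lie in $v_d+kv^-+\Sigma$. For these, the weight systems
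$W+jv$ with $0\leq j\leq k$ are distinct and lie in $v_d+\Sigma$. They have the
same topological type by (a).
\hfill$\Box$

\bigskip
Two topologically equivalent Brieskorn--Pham singularities have the same
exponents $a_i$ \cite{YS1}. It suffices that one of the two is of this type.

\begin{theorem}\label{t7.2}
Let $f=x_1^{a_1}+\dots+x_n^{a_n}$, and let $g$ be any singularity in $n$
variables which satisfies (T1). Then $g$ has the weights
$1/a_1,\dots,1/a_n$.
\end{theorem}

{\bf Proof:}
For $w\in(0,\frac12)$ put $u:=1-2w$ and
$$X(w):=\log\cot\frac{\pi w}2,\qquad Y(w):=\log\Bigl(\frac1w-1\Bigr).$$
Both are positive and tend to $0$ for $u\to0$. The quotient of their
derivatives with respect to $u$ is
$$\frac\pi4\cdot\frac{1-u^2}{\cos(\pi u/2)}
=\frac\pi4\prod_{j\geq1}\Bigl(1-\frac{u^2}{(2j+1)^2}\Bigr)^{-1},$$
which increases strictly with $u$. So $X/Y$ decreases strictly with $w$. A
weight with denominator $t$ is at least $1/t$. Summing over the weights of $g$
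gives
$$\log C(g)\leq\sum_{t\geq3}\frac{X(1/t)}{Y(1/t)}\,\log|\mu_t(g)|,$$
with equality only if all weights of $g$ have numerator $1$. By (T3) the right
side is $\log C(f)=\log C(g)$, so equality holds. Now $\mu_t$ gives the number
of weights $1/t$ for $t\geq3$, and $n$ gives the number of weights $\frac12$.
\hfill$\Box$

\begin{remarks}\label{t7.3}
(i) Theorem \ref{t2.1} is not a classification of all singularities without a
summand. Condition (T3) is always necessary for $f\sim g$. Its sufficiency is
proved only for the weight systems in theorem \ref{t7.1} (a). Some hypothesis
is natural here, because the summand $b_d$ also destroys information, namely
the numbers $S_f(\ell)$ for odd $\ell$ not prime to $d$.

(ii) I do not know whether $\vartheta(f)=\vartheta(g)$ follows from the other
conditions in (T3). If it does, the first two invariants are already complete.
If it does not, then the proof in section \ref{s6} gives singularities
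$f\oplus b_d$ and $g\oplus b_d$ with the same exponents modulo $2$ and
different topological types.

(iii) The smallest number of variables in which the topological type does not
determine the weights is not found here.
\end{remarks}

\begin{thebibliography}{Sae2}

\bibitem[BS]{BS} V. Blanl\oe il, O. Saeki: Cobordism of algebraic knots defined
by Brieskorn polynomials. arXiv:0903.4253.

\bibitem[Du]{Du} A. Durfee: Fibered knots and algebraic singularities.
Topology {\bf 13} (1974), 47--59.

\bibitem[HK]{HK} C. Hertling, R. Kurbel: On the classification of
quasihomogeneous singularities. J. Singul. {\bf 4} (2012), 131--153.

\bibitem[HM]{HM} C. Hertling, M. Mase: The integral monodromy of isolated
quasihomogeneous singularities. Algebra Number Theory {\bf 16} (2022),
955--1024.

\bibitem[Ka]{Ka} M. Kato: A classification of simple spinnable structures on a
1-connected Alexander manifold. J. Math. Soc. Japan {\bf 26} (1974), 454--463.

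\bibitem[KK]{KK} K. Kaveh, A. Khovanskii: Newton--Okounkov bodies, semigroups
of integral points, graded algebras and intersection theory. Ann. of Math.
{\bf 176} (2012), 925--978.

\bibitem[MO]{MO} J. Milnor, P. Orlik: Isolated singularities defined by
weighted homogeneous polynomials. Topology {\bf 9} (1970), 385--393.

\bibitem[Ne]{Ne} A. N\'emethi: The real Seifert form and the spectral pairs of
isolated hypersurface singularities. Compositio Math. {\bf 98} (1995), 23--41.

\bibitem[OA]{OA} OpenAI: Ambiently homeomorphic isolated hypersurfaces of
multiplicities two and three. Preprint, September 2026,
github.com/openai/math.

\bibitem[Or]{Or} P. Orlik: On the homology of weighted homogeneous manifolds.
In: Lecture Notes in Math. {\bf 298}, Springer, 1972, 260--269.

\bibitem[OR]{OR} P. Orlik, R. Randell: The monodromy of weighted homogeneous
singularities. Invent. Math. {\bf 39} (1977), 199--211.

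\bibitem[PR]{PR} V. Platonov, A. Rapinchuk: Algebraic groups and number theory.
Academic Press, 1994.

\bibitem[Sae1]{Sae1} O. Saeki: Topological invariance of weights for weighted
homogeneous isolated singularities in $\C^3$. Proc. Amer. Math. Soc.
{\bf 103} (1988), 905--909.

\bibitem[Sae2]{Sae2} O. Saeki: Topological types of complex isolated
hypersurface singularities. Kodai Math. J. {\bf 12} (1989), 23--29.

\bibitem[Sai]{Sai} K. Saito: Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen. Invent. Math. {\bf 14} (1971), 123--142.

\bibitem[Sak]{Sak} K. Sakamoto: The Seifert matrices of Milnor fiberings
defined by holomorphic functions. J. Math. Soc. Japan {\bf 26} (1974),
714--721.

\bibitem[Sch]{Sch} W. Scharlau: Quadratic and Hermitian forms. Springer, 1985.

\bibitem[SGA]{SGA} M. Artin, A. Grothendieck, J.-L. Verdier: Th\'eorie des
topos et cohomologie \'etale des sch\'emas, tome 3. Lecture Notes in Math.
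{\bf 305}, Springer, 1973.

\bibitem[St]{St} J. Steenbrink: Intersection form for quasi-homogeneous
singularities. Compositio Math. {\bf 34} (1977), 211--223.

\bibitem[Va]{Va} U. Varolgunes: Seifert form of chain type invertible
singularities. arXiv:2002.10684.

\bibitem[Yo]{Yo} E. Yoshinaga: Topological types of isolated singularities
defined by weighted homogeneous polynomials. J. Math. Soc. Japan {\bf 35}
(1983), 431--436.

\bibitem[YS1]{YS1} E. Yoshinaga, M. Suzuki: On the topological types of
singularities of Brieskorn--Pham type. Sci. Rep. Yokohama Nat. Univ. Sect. I
{\bf 25} (1978), 37--43.

\bibitem[YS2]{YS2} E. Yoshinaga, M. Suzuki: Topological types of
quasihomogeneous singularities in $\C^2$. Topology {\bf 18} (1979), 113--116.

\end{thebibliography}

\end{document}
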